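\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Otil}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newcommand{\refresh}{\textup{\textsc{Refresh}}}
\newcommand{\sampletree}{\textup{\textsc{SampleTree}}}

\title{Sampling Random Spanning Trees by Recursive Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a random spanning tree of an
undirected graph with arbitrary positive edge weights can be sampled in
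$O(n^2\log(n/\delta))$ time with failure probability $\delta$. This implies
the $\Otil((n^{4/3}m^{1/2}+n^2)\log^4 1/\delta)$ bound of Durfee, Kyng,
Peebles, Rao and Sachdeva.

The algorithm contracts a random edge of its current tree, recurses, and
undoes the contraction at random. It does this three times when the number of
tree edges is a power of two, and once otherwise. The analysis consists of one
inequality, obtained from the matrix-tree theorem and the AM--GM inequality,
and one induction. It uses no Laplacian solver, sparsifier, Schur complement,
matroid duality or dynamic tree.
\end{abstract}

\section{Introduction}

Kirchhoff's matrix-tree theorem expresses the total weight of the spanning
trees of a graph as a determinant, where the weight of a tree is the product of
its edge weights. The associated sampling problem asks for a tree drawn with
probability proportional to its weight. For two decades the best bound for
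general weights was matrix multiplication time. Durfee, Kyng, Peebles, Rao and
Sachdeva~\cite{DKPRS17} broke this barrier. For graphs with $n$ vertices and
$m$ edges, their algorithm succeeds with probability $1-\delta$ and takes
expected time $\Otil((n^{4/3}m^{1/2}+n^2)\log^4 1/\delta)$, where $\Otil$
suppresses powers of $\log n$.

We reprove their theorem, with worst-case running time $O(n^2\log(n/\delta))$,
by an algorithm that only adds rows of the weight matrix and makes random
choices. Apart from the matrix-tree theorem, the proof uses only textbook
inequalities.

\paragraph{Random Spanning Trees and Recursive Contraction.}
The minimum cut algorithm of Karger and Stein~\cite{KS96} rests on two
observations. A random contraction is unlikely to destroy a minimum cut, and
contracted graphs are small enough that one can afford to repeat the later
contractions many times.

We apply the same reasoning to the error of a sampler. Suppose we hold a random
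tree with $k$ edges whose distribution is wrong, and measure the error by
relative entropy. A uniformly random edge of the tree carries at most a $1/k$
fraction of this error. So if we contract that edge, at least a $1-1/k$
fraction remains within reach of a recursive call. By the time the graph has
halved in size, we have lost a factor of two. Running the recursion three times
makes up for this loss. It is affordable because a graph of half the size has a
weight matrix of a quarter the size.

\subsection{Prior Work}

Determinant-based algorithms sample a tree in matrix multiplication
time~\cite{CMN96,HX16}. A second family of algorithms reads the tree off a
random walk on the graph~\cite{Bro89,Ald90,Wil96}, and these walks can be
shortened using Laplacian solvers~\cite{KM09,MST15}. The algorithm
of~\cite{DKPRS17} decides edges one at a time, using effective resistances
estimated in a hierarchy of approximate Schur complements. Later work with
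Laplacian tools reached $\Otil(n^2\delta^{-2})$ time for total variation error
$\delta$~\cite{DPPR17}, and almost-linear time for polynomially bounded
weights~\cite{Sch18}.

The simplest previous approach that we know of, and the closest to ours, is
that of Anari, Liu, Oveis Gharan, Vinzant and Vuong~\cite{ALOVV21}. It reaches
total variation error $\delta$ in $O(m\log m\log(m/\delta))$ time by running a
basis exchange walk. The mixing bound comes from the log-concavity of matroid
polynomials, through the entropy contraction theorem of Cryan, Guo and
Mousa~\cite{CGM19}, which builds on~\cite{ALOV19}. To make each step fast, the
walk is run on the dual of the graphic matroid and implemented with link-cut
trees~\cite{ST83,RTF18}. Anari, Jain, Koehler, Pham and Vuong~\cite{AJKPV21}
later shortened the proof of entropy contraction. They prove an inequality for
a single random element, called entropic independence, and extend it by a
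local-to-global induction.

Even with this shortening, that approach needs the single-element inequality
for the dual matroid, the local-to-global induction, and dynamic trees. We need
the inequality only for the graph itself. The induction then becomes the
algorithm, so there is no separate walk to implement and no data structure to
analyze. The price is that our running time is quadratic even on sparse graphs,
where~\cite{ALOVV21} is faster. The bound of~\cite{DKPRS17} is also at least
quadratic.

Several ingredients are borrowed. Lemma~\ref{lem:edge} is the spanning tree
case of entropic independence, and our proof specializes the argument
of~\cite{AJKPV21} to determinants. Conditioning on a random element and
applying the chain rule follows~\cite{CGM19,AJKPV21}. The branching comes
from~\cite{KS96}; see~\cite{FPZ19,KW20} for versions that contract one edge per
call. The use of reversibility to turn total variation bounds into pointwise
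lower bounds goes back to Aldous and Diaconis~\cite{AD87}. Our contribution is
the recursive sampler that combines these ideas, which to our knowledge is new.

\section{Our Results}

\subsection{Random Spanning Trees}

Let $\mu_G$ be the distribution that gives each spanning tree of $G$
probability proportional to its weight.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph on $n\ge2$ vertices with positive edge weights,
and let $0<\delta<1$. The routine $\sampletree(G,\delta)$
(Algorithm~\ref{alg:main}) always returns a spanning tree in
$O(n^2\log(n/\delta))$ time, and
\[
\Pr[\text{the output is }T]\ \ge\ (1-\delta)\,\mu_G(T)
\qquad\text{for every spanning tree }T.
\]
\end{theorem}

The inequality says that the output distribution equals
$(1-\delta)\mu_G+\delta\mu'$ for some distribution $\mu'$. In other words, with
probability $1-\delta$ the output is an exact sample from $\mu_G$. This is the
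guarantee of the main theorem of~\cite{DKPRS17}, and it implies total variation
error at most $\delta$. The running time is within their bound and does not
depend on the weights. As in their paper, an arithmetic operation or a uniform
draw from $[0,1]$ costs unit time.

The algorithm and the proof of Theorem~\ref{thm:main} are in
Section~\ref{sec:algorithm}.

\subsection{The Relative Entropy of One Edge}

The algorithm converges because of the following inequality, in which $D$
denotes relative entropy.

\begin{lemma}\label{lem:edge}
Let $G$ be a connected weighted graph on $k+1\ge2$ vertices and let
$\mu=\mu_G$. For a distribution $\nu$ on its spanning trees, let $\nu_1$ be the
distribution of a uniformly random edge of $T\sim\nu$, and define $\mu_1$
likewise. Then
\[
\KL{\nu_1}{\mu_1}\ \le\ \frac1k\,\KL{\nu}{\mu}.
\]
\end{lemma}

We prove this in Section~\ref{sec:edge}.

\section{Notation}

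\subsection*{Graphs}

Graphs are connected and simple. A graph is given by its symmetric weight
matrix $w$, with $w_{uv}=0$ when $uv$ is not an edge. (Parallel edges in the
input can be merged by adding their weights. Each output edge is then replaced
by one of its originals, chosen in proportion to weight.)

\begin{definition}[Contraction]
For an edge $f=uv$ with $u<v$, the graph $G/f$ is obtained by deleting $v$ and
giving $ux$ the weight $w_{ux}+w_{vx}$ for each vertex $x\ne u,v$. If $T$ is a
spanning tree of $G$ containing $f$, then $T/f$ is the spanning tree of $G/f$
obtained by removing $f$ and renaming $v$ to $u$.
\end{definition}

\begin{definition}[Random Lift]
A \emph{random lift} of a spanning tree $S$ of $G/f$ is the spanning tree of
$G$ obtained as follows. Independently replace each edge $ux\in S$ by $vx$ with
probability $w_{vx}/(w_{ux}+w_{vx})$, and then add $f$. We write $U_{f,S}(T)$
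for the probability that the result is $T$.
\end{definition}

\subsection*{Spanning Trees}

Write $w(T)=\prod_{e\in T}w_e$ and $Z_G=\sum_T w(T)$, so that
$\mu_G(T)=w(T)/Z_G$. The \emph{reduced Laplacian} of $G$ is the matrix
$\sum_{uv\in E}w_{uv}(\mathbf 1_u-\mathbf 1_v)(\mathbf 1_u-\mathbf 1_v)^\top$
with its first row and column deleted. It is positive semidefinite for
nonnegative weights.

\begin{fact}[Matrix-Tree Theorem]
For any real edge weights, the determinant of the reduced Laplacian is
$\sum_T w(T)$.
\end{fact}

A transition matrix $M$ is \emph{reversible} for $\mu$ if $\mu(T)M(T,T')$ is
symmetric in $T$ and $T'$. In that case $\mu M=\mu$, and every power of $M$ is
also reversible.

\subsection*{Relative Entropy}

For distributions on a finite set, let
$\KL{\nu}{\mu}=\sum_x\nu(x)\ln(\nu(x)/\mu(x))$, with zero terms where
$\nu(x)=0$. We will run a randomized procedure on an input drawn either from
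$\nu$ or from $\mu$. For a random variable $X$ of the procedure, $\Delta(X)$
denotes the relative entropy of its law in the $\nu$-run with respect to its
law in the $\mu$-run. Similarly, $\Delta(Y\mid X)$ denotes the relative entropy
between the two conditional laws of $Y$ given $X$, averaged over $X$ in the
$\nu$-run. We use three standard facts~\cite{CT06}.

\begin{fact}[Chain Rule]
$\Delta(X,Y)=\Delta(X)+\Delta(Y\mid X)$.
\end{fact}

\begin{fact}[Data Processing]
If $Y$ is generated from $X$ by the same randomized rule in both runs, then
$\Delta(Y)\le\Delta(X)$.
\end{fact}

\begin{fact}[Pinsker's Inequality]
The total variation distance $\sum_x(\mu(x)-\nu(x))_+$ is at most
$\sqrt{\KL{\nu}{\mu}/2}$.
\end{fact}

\section{Algorithm for Sampling Spanning Trees}\label{sec:algorithm}

\subsection{Structure of the Recursion}

The routine $\refresh$ takes a spanning tree and returns a new random one. We
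call one pass through its loop a \emph{round}.

\begin{algorithm}[H]
\caption{$\refresh(G,T)$}\label{alg:refresh}
$k\gets|T|$\;
\lIf{$k=1$}{\Return $T$}
$r\gets3$ if $k$ is a power of two, and $r\gets1$ otherwise\;
\For{$i=1$ \KwTo $r$}{
  Choose an edge $f\in T$ uniformly at random\;
  $S'\gets\refresh(G/f,\,T/f)$\;
  $T\gets$ a random lift of $S'$\;
}
\Return $T$\;
\end{algorithm}

\medskip
The main routine applies $\refresh$ repeatedly to a tree of maximum weight.
Line~\ref{line:rare} serves only to give the pointwise guarantee for trees of
extremely small probability.

\medskip
\begin{algorithm}[H]
\caption{$\sampletree(G,\delta)$}\label{alg:main}
$T_0\gets$ a spanning tree maximizing $w(T)$\;
$\theta\gets\delta/(2m^{n-1})$ and
$t\gets\lceil4\ln(8\delta^{-2}\ln(1/\theta))\rceil$\;
With probability $\delta/2$, draw $n-1$ edges independently and uniformly, and
stop: return them if they form a spanning tree, and return $T_0$ if
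not\label{line:rare}\;
\lFor{$i=1$ \KwTo $2t$}{$T_i\gets\refresh(G,T_{i-1})$}
\Return $T_{2t}$\;
\end{algorithm}

\subsection{Correctness}

Let $M_G(T,T')$ be the probability that $\refresh(G,T)$ returns $T'$. Let $a_k$
be the largest power of two that is at most $k$.

\begin{lemma}\label{lem:refresh}
Let $G$ have $k+1\ge2$ vertices and let $\mu=\mu_G$. Then $M_G$ is reversible
for $\mu$, and every distribution $\nu$ on spanning trees satisfies
\[
\KL{\nu M_G}{\mu}\ \le\ \Bigl(1-\frac{a_k}{2k}\Bigr)\KL{\nu}{\mu}
\ \le\ \frac34\,\KL{\nu}{\mu}.
\]
\end{lemma}

\begin{proof}
The second inequality holds because $a_k>k/2$. We prove the rest by induction
on $k$. If $k=1$ there is only one spanning tree, and the claims are trivial.
For $k\ge2$, consider one round. It starts from $T$, chooses $f$, passes
$S=T/f$ to the recursive call, receives $S'$, and lifts it to $T'$.

\emph{Reversibility.} The lifts of $S$ are exactly the trees $T\ni f$ with
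$T/f=S$. For each of them $w(T)=w_f\,w(S)\,U_{f,S}(T)$, where $w(S)$ uses the
weights of $G/f$. So when $T\sim\mu$,
\begin{equation}\label{eq:joint}
\Pr[f,S,T]=\frac{w(T)}{kZ_G}
=\frac{w_fZ_{G/f}}{kZ_G}\cdot\mu_{G/f}(S)\cdot U_{f,S}(T).
\end{equation}
In particular, $S$ has law $\mu_{G/f}$ given $f$. Multiplying~\eqref{eq:joint}
by $M_{G/f}(S,S')\,U_{f,S'}(T')$ gives the probability of the whole round. By
induction, this product is unchanged when $(S,T)$ and $(S',T')$ are exchanged.
Hence a round is reversible for $\mu$, and so is $M_G$, which is its first or
third power.

\emph{Relative entropy.} Compare the rounds started from $T\sim\nu$ and from
$T\sim\mu$, and put $\rho=a_{k-1}/(2(k-1))$. In the $\mu$-run, both $S$ and
$S'$ have law $\mu_{G/f}$ given $f$. The induction hypothesis for each $G/f$
therefore gives $\Delta(S'\mid f)\le(1-\rho)\Delta(S\mid f)$. Thus
\begin{align*}
\Delta(T')
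&\le\Delta(f,S')=\Delta(f)+\Delta(S'\mid f)
  &&\text{(data processing, chain rule)}\\
&\le\Delta(f)+(1-\rho)\,\Delta(S\mid f)
  &&\text{(induction)}\\
&=\rho\,\Delta(f)+(1-\rho)\,\Delta(f,S)
  &&\text{(chain rule)}\\
&\le\Bigl(\frac{\rho}{k}+1-\rho\Bigr)\Delta(T)
  =\Bigl(1-\frac{a_{k-1}}{2k}\Bigr)\Delta(T)
  &&\text{(Lemma~\ref{lem:edge}, data processing).}
\end{align*}
Since $T'\sim\mu$ in the $\mu$-run, a round multiplies the relative entropy to
$\mu$ by at most $1-a_{k-1}/(2k)$. If $k$ is not a power of two, then
$a_{k-1}=a_k$ and we are done. Otherwise $a_{k-1}=k/2$, and the three rounds
give a factor of at most $(3/4)^3<1/2=1-a_k/(2k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (output distribution)]
Write $\mu=\mu_G$ and $M=M_G$, and fix a spanning tree $T$.
Line~\ref{line:rare} returns $T$ with probability at least
$(\delta/2)m^{-(n-1)}=\theta$, so we may assume $\mu(T)\ge\theta$. There are at
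most $m^{n-1}$ spanning trees, so $\mu(T_0)\ge\theta$ as well.

The point masses at $T_0$ and $T$ thus have relative entropy at most
$\ln(1/\theta)$ to $\mu$. By Lemma~\ref{lem:refresh}, after $t$ steps of $M$
this falls to at most $e^{-t/4}\ln(1/\theta)\le\delta^2/8$. Define
$g(R)=M^t(T_0,R)/\mu(R)$ and $h(R)=M^t(T,R)/\mu(R)$. Pinsker's inequality says
that $\E_\mu(1-g)_+$ and $\E_\mu(1-h)_+$ are at most $\delta/4$. Using
reversibility, and the inequality $gh\ge1-(1-g)_+-(1-h)_+$ for $g,h\ge0$, we
get
\[
M^{2t}(T_0,T)=\sum_R M^t(T_0,R)\,M^t(R,T)
=\mu(T)\,\E_\mu[gh]\ \ge\ (1-\delta/2)\,\mu(T).
\]
The algorithm passes line~\ref{line:rare} with probability $1-\delta/2$. It
therefore returns $T$ with probability at least
$(1-\delta/2)^2\mu(T)\ge(1-\delta)\mu(T)$.
\end{proof}

\subsection{Runtime Analysis}

\begin{lemma}\label{lem:time}
On a tree with $k$ edges, $\refresh$ takes $O(k^2)$ time.
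\end{lemma}

\begin{proof}
All calls share one weight matrix. Each call holds a list of its $k+1$ vertices
and a list of its $k$ tree edges. To contract $uv$, save row $u$, add row $v$
to it, and copy the result to column $u$, touching only the entries of listed
vertices. Restore row and column $u$ after the recursive call. Forming the new
lists and lifting $S'$ also take $O(k)$ time. So a round costs at most $Ck$
outside its recursive call, for some constant $C$.

Let $\tau(k)$ be the worst-case time of a call. The recursion does not branch
between consecutive powers of two, so $\tau(k)\le\tau(a_k)+Ck^2$. For the same
reason, when $k\ge2$ is a power of two,
\[
\tau(k)\le3\bigl(\tau(k/2)+Ck^2\bigr).
\]
Since $3<4$, this gives $\tau(k)=O(k^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (running time)]
Prim's algorithm finds $T_0$ in $O(n^2)$ time, because maximizing $w(T)$ is the
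maximum spanning tree problem for the weights $\ln w_e$, which are ordered as
the $w_e$ are. Line~\ref{line:rare} also takes $O(n^2)$ time. Finally,
$\ln(1/\theta)=O(n\log n+\log(1/\delta))$, so there are
$2t=O(\log(n/\delta))$ calls to $\refresh$, each taking $O(n^2)$ time by
Lemma~\ref{lem:time}.
\end{proof}

\section{The Relative Entropy of One Edge}\label{sec:edge}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Every edge lies in some spanning tree, so we can define
$x_e=\nu_1(e)/\mu_1(e)\ge0$. Let $L$ and $L_x$ be the $k\times k$ reduced
Laplacians for the weights $w_e$ and $x_ew_e$. The matrix $L$ is positive
definite, since $\det L=Z_G>0$. Let $\lambda_1,\dots,\lambda_k\ge0$ be the
eigenvalues of $L^{-1/2}L_xL^{-1/2}$. By the matrix-tree theorem, for all real
$z$,
\[
\E_{T\sim\mu}\prod_{e\in T}(1+zx_e)
=\frac{\det(L+zL_x)}{\det L}=\prod_{i=1}^k(1+z\lambda_i).
\]
The coefficients of $z$ give $\sum_i\lambda_i=\sum_e k\mu_1(e)x_e=k$. The
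coefficients of $z^k$ and the AM--GM inequality then give
\[
\E_{T\sim\mu}\prod_{e\in T}x_e=\prod_{i=1}^k\lambda_i\le1.
\]
Now $k\,\KL{\nu_1}{\mu_1}=\E_{T\sim\nu}\sum_{e\in T}\ln x_e$, where every $x_e$
that occurs is positive. By Jensen's inequality,
\[
k\,\KL{\nu_1}{\mu_1}-\KL{\nu}{\mu}
=\E_{T\sim\nu}\ln\frac{\mu(T)\prod_{e\in T}x_e}{\nu(T)}
\le\ln\E_{T\sim\mu}\prod_{e\in T}x_e\le0.\qedhere
\]
\end{proof}

\end{document}
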